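\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bfg}{\overline{\mathfrak{g}}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\crho}{\check{\rho}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}
\title{Rigid Coxeter connections via reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kamgarpour and Sage classifying the cohomologically rigid homogeneous Coxeter connections on $\Gm$. The proof uses no classification of nilpotent orbits and no computer. For an exceptional group with Coxeter number $h$, the slopes to be examined are $p/h$ with $p$ prime. Modulo $p$, the residue can be compared with the $p$th power of a principal nilpotent element. A single Jordan block of size three then rules out rigidity unless $p$ divides the rank, which singles out the slope $7/18$ in type $E_7$. The classical groups are treated together by one count of Jordan blocks.
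\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigid $G$-connections}
A connection on a punctured projective line is cohomologically rigid if, roughly speaking, it cannot be deformed to first order without changing its singularities. The notion goes back to Katz \cite{Katz}. For every simple complex group $G$, Frenkel and Gross \cite{FG} found a rigid $G$-connection on $\Gm$ of slope $1/h$, where $h$ is the Coxeter number. Kamgarpour and Sage \cite{KS} placed it in the family of \emph{Coxeter connections}
\[
d+\lambda t^{-m}(N_r+t^{-1}E_r)\frac{dt}{t}
\]
of slope $m+r/h$. Here $r<h$ is coprime to $h$, and $N_r$ and $E_r$ are sums of root vectors of heights $-r$ and $h-r$. Their main theorem, restated as Theorem \ref{t:main} below, lists the rigid members of the family. The slopes $1/h$ and $1+1/h$ always occur. For classical groups the other rigid slopes are given by divisibility conditions on $r$. For exceptional groups the only other one is $7/18$ in type $E_7$.

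\subsection{Approaches to the classification}
Let $\ell$ be the rank of $G$. The substance of the theorem is to decide when the centraliser of $N_r$ has dimension $r\ell$. We know of two earlier routes.

\subsubsection{Nilpotent orbits}
The proof in \cite{KS} treats the nine types in turn. Each classical series has its own calculation with partitions. Each of the nineteen pairs $(G,r)$ with $G$ exceptional and $r>1$ is checked against the tables of nilpotent orbits. For five of these pairs the orbit of $N_r$ has to be identified, using tables and a GAP computation of de Graaf.

\subsubsection{The Deligne--Simpson problem}
Following work in type $A$ \cite{KLMNS}, Jakob and Yun \cite{JY} determined the smallest nilpotent orbit which occurs as a residue in slope $r/h$, and classified the rigid cases in a more general setting. They use affine Springer fibres, rational Cherednik algebras and calculations in each type. Kamgarpour and Whitbread \cite{KW} showed that this smallest orbit contains $N_r$, using GAP for the exceptional groups.

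\subsection{Our goal}
We prove the theorem without identifying any nilpotent orbit in an exceptional Lie algebra.

In a classical Lie algebra, $N_r$ is the matrix power $N_1^r$, so its Jordan blocks are visible. An exceptional Lie algebra has no such powers over $\bC$, but it has $p$th powers in characteristic $p$. This is enough, because every $r>1$ which occurs in an exceptional type is a prime $p$. Modulo $p$, the operator $\ad N_1$ has $\ell$ Jordan blocks, so the kernel of its $p$th power has dimension $p\ell$ only if every block has size at least $p$. But the principal $\Sl_2$ splits off as a block of size three unless $p\mid\ell$. This leaves only $E_7$ with $p=7$, where rigidity follows from the existence of a Levi subalgebra $\mathfrak{gl}_7$.

\subsubsection{Relationship to earlier work}
The reduction to a centraliser dimension follows \cite{FG,KS}, and the use of $N_1^r$ for classical groups is taken from \cite{KS}. We reprove both. In the classical case our only change is to count odd and even blocks, which makes the answer factorise.

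The new step is Proposition \ref{p:modp}. Its ingredients are familiar in modular Lie theory, though we have not seen them applied to rigidity. Serre \cite{Serre} reduces the principal $\mathrm{SL}_2$ modulo $p$, McNinch \cite{McNinch} studies $p$th powers of nilpotent elements, and Richardson \cite{Ric67} splits off subalgebras using a trace form. We rely on Springer's theorem \cite{Springer} that a principal nilpotent element still has an $\ell$-dimensional centraliser modulo a good prime. The estimate used for $E_7$ is the easy inequality in Richardson's dense orbit theorem \cite{Ric74}.

\subsection{Organisation of the paper}
Section \ref{s:Coxeter} defines the Coxeter connections and describes their two singularities. Section \ref{s:Rigidity} states the classification, turns it into a numerical question, and answers that question for classical and then for exceptional groups.

\section{Coxeter connections}\label{s:Coxeter}
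Let $G$ be a simple complex algebraic group with Lie algebra $\fg$, rank $\ell$ and Coxeter number $h$, so that $\dim\fg=(h+1)\ell$. Fix a maximal torus $T$, with Lie algebra $\ft$, and a set $\Delta$ of simple roots. Let $\crho$ be half the sum of the positive coroots. The centraliser of $X$ in $\fg$ is denoted by $\fg^X$. The height of roots defines a $\bZ$-grading and a $\bZ/h\bZ$-grading:
\[
\fg=\bigoplus_{|j|<h}\fg(j),\qquad \fg_i=\bigoplus_{j\equiv i \bmod h}\fg(j),\qquad \fg_0=\fg(0)=\ft .
\]

\subsection{Recollections on cyclic elements}\label{ss:Kostant}
Let $N_1$ be a sum of nonzero root vectors, one for each negative simple root. It is principal nilpotent, so $\dim\fg^{N_1}=\ell$. Let $E_1$ be a highest root vector. Throughout, $r$ is an integer coprime to $h$ with $1\le r<h$. The connections are defined using two results of Kostant \cite{Kostant}.
\begin{enumerate}
\item The element $A_1=N_1+E_1$ is regular semisimple. Thus $\fs=\fg^{A_1}$ is a $\bZ/h\bZ$-graded Cartan subalgebra.
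\item The space $\fs\cap\fg_{-r}$ is a line, spanned by a regular semisimple element $A_r$.
\end{enumerate}
Note that $\fs\cap\ft=0$, since every simple root vanishes on this space. Write $A_r=N_r+E_r$ with $N_r\in\fg(-r)$ and $E_r\in\fg(h-r)$. Every root of height $-r$ or $h-r$ occurs in $A_r$ with nonzero coefficient.\footnote{Indeed, $\ad A_1$ is invertible of degree $-1$ on $\fg/\fs$, so each graded piece of $\fg/\fs$ has dimension $\ell$, and $\dim\fg_{-r}=\ell+1$. The roots occurring in $A_r$ span $\ft^*$ because $\fs\cap\ft=0$. They are linearly dependent because $A_r$ is not nilpotent. So all $\ell+1$ occur.}

For $\lambda\in\bC^\times$ and $m\in\bZ_{\ge0}$, the \emph{Coxeter connection} on the trivial $G$-bundle over $\Gm$ is
\[
\nabla=\nabla_{r,m}^\lambda=d+\lambda t^{-m}(N_r+t^{-1}E_r)\frac{dt}{t}.
\]
We write $\ad_\nabla$ for the associated connection on the adjoint bundle.

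\subsection{The singularity at zero}
Recall that the irregularity $\Irr_0$ is the sum of the slopes at $0$, counted with multiplicity.

\begin{lem}\label{l:zero}
We have $\Irr_0(\ad_\nabla)=(r+mh)\ell$, and $\ad_\nabla$ has no nonzero horizontal section over $\bC(\!(t)\!)$.
\end{lem}

\begin{proof}
We may assume that $G$ is adjoint. Put $k=r+mh$ and $A=h\lambda A_r$. Substitute $t=u^h$ and apply the gauge transformation $\crho(u)$, which multiplies $\fg(j)$ by $u^j$. The result is
\begin{equation}\label{eq:pullback}
d+(u^{-k}A-\crho)\frac{du}{u}.
\end{equation}
A gauge transformation congruent to $1$ modulo $u$ takes this to $d+u^{-k}A\,du/u$. To see this, remove the unwanted terms $u^jY$ for $j=0,1,2,\dots$ in turn. Write $Y=Y'+[A,X]$ according to the graded decomposition $\fg=\fs\oplus[A,\fg]$. Up to terms of higher order, $\exp(u^{j+k}X)$ removes $u^j[A,X]$, and $\exp(u^jY'/j)$ removes $u^jY'$. For $j=0$ the second step is not needed, as $Y=-\crho$ and so $Y'\in\fs\cap\ft=0$.

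The adjoint connection of $d+u^{-k}A\,du/u$ is the sum of the trivial connection on $\fs$ and $h\ell$ connections of rank one and slope $k$. Its irregularity is $kh\ell$, and dividing by the degree $h$ of the cover gives the first claim.

It also follows that every nonzero horizontal section of \eqref{eq:pullback} in $\fg(\!(u)\!)$ has the form $x+O(u)$ with $0\neq x\in\fs$. A section coming from $\fg(\!(t)\!)$ has the form $\Ad(\crho(u))\,y(u^h)$, so its constant term lies in $\fg_0=\ft$. Since $\fs\cap\ft=0$, the second claim follows.
\end{proof}

\subsection{The singularity at infinity}
Put $R=N_r$ if $m=0$, and $R=0$ if $m\ge1$.

\begin{lem}\label{l:infinity}
At $\infty$, the connection $\nabla$ is regular if $m\ge1$, and is regular singular with monodromy conjugate to $\exp(N_r)$ if $m=0$. The horizontal sections of $\ad_\nabla$ over $\bC(\!(t^{-1})\!)$ form a space of dimension $\dim\fg^R$.
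\end{lem}

\begin{proof}
In the coordinate $z=t^{-1}$ we have $\nabla=d-\lambda z^m(N_r+zE_r)\,dz/z$, which has no pole if $m\ge1$. In all cases the pole is at most simple and the residue $-\lambda R$ is nilpotent, hence nonresonant. So $\nabla$ is locally equivalent to $d-\lambda R\,dz/z$. The horizontal Laurent series of the latter are the constants in $\fg^R$. Its monodromy $\exp(2\pi i\lambda R)$ is conjugate under $T$ to $\exp(R)$.
\end{proof}

\section{Rigidity}\label{s:Rigidity}
Let $j:\Gm\to\bP^1$ be the inclusion. We call $\nabla$ \emph{rigid} if $\mathrm{H}^1(\bP^1,j_{!*}\ad_\nabla)=0$.

\subsection{Main theorem}

\begin{thm}[Kamgarpour--Sage]\label{t:main}
The connection $\nabla_{r,m}^\lambda$ is rigid exactly in the following cases:
\begin{enumerate}
\item[(i)] $m=1$ and $r=1$;
\item[(ii)] $m=0$ and $r=1$;
\item[(iii)] $m=0$ and $r$ is as in the table.
\end{enumerate}
\[
\begin{array}{|c|c|}
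\hline
\text{Type} & \text{Condition}\\ \hline
A_{n-1} & r\mid n-1\ \text{ or }\ r\mid n+1\\ \hline
B_n & r\mid n+1\ \text{ or }\ r\mid 2n+1\\ \hline
C_n & r\mid 2n-1\ \text{ or }\ r\mid 2n+1\\ \hline
D_n & r\mid 2n\ \text{ or }\ r\mid 2n-1\\ \hline
E_7 & r=7\\ \hline
\end{array}
\]
In case \textup{(i)} the connection is regular at $\infty$. In the other cases it is regular singular there with unipotent monodromy $\exp(N_r)$, which is principal in case \textup{(ii)}.
\end{thm}

The assertions about $\infty$ are contained in Lemma \ref{l:infinity}.

\subsection{A numerical criterion}
For a $G$-connection on $\Gm$ with at worst a regular singularity at $\infty$, the Euler--Poincar\'e formula reads
\[
\dim\mathrm{H}^1(\bP^1,j_{!*}\ad_\nabla)=\Irr_0(\ad_\nabla)-\sigma_0-\sigma_\infty+2\sigma;
\]
see \cite[Proposition 11]{FG}. Here $\sigma_0$, $\sigma_\infty$ and $\sigma$ are the dimensions of the spaces of horizontal sections of $\ad_\nabla$ over $\bC(\!(t)\!)$, $\bC(\!(t^{-1})\!)$ and $\bC[t,t^{-1}]$. For a Coxeter connection we have $\sigma\le\sigma_0=0$, and Lemmas \ref{l:zero} and \ref{l:infinity} give
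\[
\dim\mathrm{H}^1(\bP^1,j_{!*}\ad_\nabla)=(r+mh)\ell-\dim\fg^R .
\]
If $m\ge1$, this equals $(r+mh-h-1)\ell$, which vanishes exactly when $m=r=1$. If $m=0$, it equals
\begin{equation}\label{eq:delta}
\delta(r):=r\ell-\dim\fg^{N_r}.
\end{equation}
In particular $\delta(r)\ge0$. Since $\delta(1)=0$, it remains to find the $r>1$ with $\delta(r)=0$. We assume $r>1$ from now on.

\subsection{Proof of Theorem \ref{t:main} in the classical types}
Let $V$ be the standard representation. The matrix $A_1^r$ lies in $\fg$. Indeed, in type $A$ it is traceless because its degree $-r$ is nonzero modulo $h$, and in the other types it is skew because $h$ is even and so $r$ is odd. It is nonzero and commutes with $A_1$, so it spans $\fs\cap\fg_{-r}$. Comparing components of height $-r$ shows that $N_r$ is a nonzero multiple of $N_1^r$.

\subsubsection{Types $A$, $B$ and $C$}
Here $N_1$ is a single Jordan block of size $M=\dim V>r$. Write $M=qr+s$ with $0\le s<r$. Then $N_r$ has $s$ blocks of size $q+1$ and $r-s$ blocks of size $q$. Let $a$ be the number of blocks of odd size and $b$ the number of even size. Thus $\{a,b\}=\{s,r-s\}$. More precisely, $a$ is the distance from $M$ to the nearest even multiple of $r$, and $b$ is the distance to the nearest odd multiple.

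By the Clebsch--Gordan rule, the tensor product of blocks of sizes $\mu$ and $\nu$ has $\min(\mu,\nu)$ blocks. The symmetric and exterior squares of a block of size $\mu$ have $\lceil\mu/2\rceil$ and $\lfloor\mu/2\rfloor$ blocks. Hence the kernel of $N_r$ has dimension
\[
qr^2+s^2=rM-ab
\]
on $\mathfrak{gl}(V)$, dimension $(rM-ab-a)/2$ on $\mathfrak{so}(V)\cong\Lambda^2V$, and dimension $(rM-ab+a)/2$ on $\mathfrak{sp}(V)\cong S^2V$. Substituting in \eqref{eq:delta} and using $r=a+b$, we obtain:
\[
\begin{array}{|c|c|c|l|}
\hline
\text{Type} & M & \delta(r) & \delta(r)=0\text{ if and only if}\\ \hline
A_{n-1} & n & (a-1)(b-1) & r\text{ divides }n-1\text{ or }n+1\\ \hline
B_n & 2n+1 & (a-1)b/2 & r\text{ divides }n,\ n+1\text{ or }2n+1\\ \hline
C_n & 2n & a(b-1)/2 & r\text{ divides }n,\ 2n-1\text{ or }2n+1\\ \hline
\end{array}
\]
The last column is read off from the description of $a$ and $b$ as distances. In types $B_n$ and $C_n$ we have $h=2n$, so $r\mid n$ does not occur.

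\subsubsection{Type $D$}
In type $D_n$ we have $V=V'\oplus\bC$, where $N_1$ acts on $V'$ as a single block of size $2n-1$ and kills $\bC$. Thus $\Lambda^2V=\Lambda^2V'\oplus V'$, and the kernel of $N_r$ on $V'$ has dimension $r$. Both terms of \eqref{eq:delta} are therefore larger by $r$ than in type $B_{n-1}$, which has the same Coxeter number. So $\delta(r)=0$ exactly when $r\mid n$ or $r\mid 2n-1$. As $r$ is odd, the first condition is equivalent to $r\mid 2n$.

\subsection{Proof of Theorem \ref{t:main} in the exceptional types}
Now $h\in\{6,12,18,30\}$. The least composite number coprime to $h$ is $25$ in the first three cases and $49$ in the last. Hence $r$ is a prime $p\ge5$, and $p\ge7$ in type $E_8$. In other words, $p$ is a good prime for $\fg$.

\subsubsection{Reduction modulo $p$}
Let $\fg_\bZ$ be the lattice spanned by a Chevalley basis $\{e_\beta,\ \alpha^\vee\}$, and put $\bfg=\fg_\bZ/p\fg_\bZ$. Both are graded by height, and the Killing form $\kappa$ is integral on $\fg_\bZ$. The lattice contains the principal $\Sl_2$-triple
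\[
f=\sum_{\alpha\in\Delta}e_{-\alpha},\qquad H=2\crho=\sum_{\alpha\in\Delta}n_\alpha\alpha^\vee,\qquad e=\sum_{\alpha\in\Delta}n_\alpha e_\alpha .
\]
We use two standard facts about $\bfg$.
\begin{enumerate}
\item[(a)] It is the Lie algebra of an algebraic group over $\mathbb{F}_p$, hence restricted. In particular, $(\ad x)^p$ is an inner derivation for every $x\in\bfg$.
\item[(b)] For $\fg$ exceptional and $p$ good, the centraliser of $f$ in $\bfg$ has dimension $\ell$. This is due to Springer \cite[\S\S2 and 5]{Springer}; see also \cite[\S\S2 and 6]{Jantzen}.
\end{enumerate}

\begin{prop}\label{p:modp}
If $p$ does not divide $\kappa(H,H)$, then $\delta(p)\ge p-3>0$.
\end{prop}

\begin{proof}
Let $\fa\subset\bfg$ be the span of $e,H,f$. Since $\kappa(e,f)=\kappa(H,H)/2$, the Gram determinant of these vectors is $-\kappa(H,H)^3/4$, which is nonzero modulo $p$. Hence $\bfg=\fa\oplus\fa^\perp$, and both summands are stable under $\ad f$. By (b), $\ad f$ has $\ell$ Jordan blocks on $\bfg$. One of them is $\fa$, of size three. Each of the others contributes at most $p$ to the dimension of the kernel of $(\ad f)^p$, so
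\[
\dim\ker\big((\ad f)^p:\bfg\to\bfg\big)\le 3+p(\ell-1).
\]

By (a), $(\ad f)^p=\ad y$ for some $y\in\bfg$. This operator lowers height by $p$, so we may replace $y$ by its component of height $-p$. Lift $y$ to $Y\in\fg_\bZ\cap\fg(-p)$. The rank of an integer matrix cannot increase on reduction modulo $p$, so $\dim\fg^Y\le 3+p(\ell-1)$.

Finally, we compare $Y$ with $N_p$. The difference of two roots of height $-p$ is never a root, so distinct roots of this height have nonpositive inner product. As they lie in an open half-space, they are linearly independent. They all occur in $N_p$ by \S\ref{ss:Kostant}, so the $T$-orbit of $N_p$ is dense in $\fg(-p)$. By semicontinuity,
\[
\dim\fg^{N_p}\le\dim\fg^Y\le p\ell-(p-3). \qedhere
\]
\end{proof}

\subsubsection{The primes dividing $\kappa(H,H)$}
Let $h^\vee$ be the dual Coxeter number, $\rho$ half the sum of the positive roots, and $c\in\{1,2,3\}$ the ratio of the squared lengths of long and short roots. For the form dual to $\kappa$, long roots have squared length $1/h^\vee$, and the strange formula of Freudenthal and de Vries \cite[47.11]{FdV} states that $(\rho,\rho)=\dim\fg/24$. Long coroots have squared length $4ch^\vee$. In an exceptional type the coroot system is similar to the root system, and we see that the similarity multiplies squared lengths by $4c(h^\vee)^2$. Therefore
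\[
\kappa(H,H)=4\,\kappa(\crho,\crho)=\tfrac23\,c\,(h^\vee)^2\,(h+1)\,\ell .
\]
(This is Panyushev's calculation of the Dynkin index of the principal $\Sl_2$; see \cite[\S3]{Panyushev}.)

The prime $p$ does not divide $2ch^\vee$, since $h^\vee$ is $4$ for $G_2$, is $9$ for $F_4$, and is $h$ in type $E$. Nor does it divide $h+1\in\{7,13,19,31\}$, which is a larger prime. By Proposition \ref{p:modp}, $\delta(p)=0$ therefore forces $p\mid\ell$. As $p\ge5$ and $\ell\in\{2,4,6,7,8\}$, this means that $G$ has type $E_7$ and $p=7$.

\subsubsection{Type $E_7$ with $r=7$}
Let $\fq$ be the parabolic subalgebra which contains all negative root spaces and whose Levi factor corresponds to the subdiagram $A_6\subset E_7$. Let $\fn$ be its nilradical. The Levi factor is $\mathfrak{gl}_7$, and its roots have heights between $-6$ and $6$. Hence $N_7\in\fn$, so $\ad N_7$ maps $\fq$ into $\fn$ and
\[
\dim\fg^{N_7}\ge\dim\fq-\dim\fn=49=7\ell .
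\]
Thus $\delta(7)\le0$. Since $\delta$ is nonnegative, $\delta(7)=0$. This completes the proof of Theorem \ref{t:main}. \qed

\begin{rem}
The bound in Proposition \ref{p:modp} can be attained. The orbit dimensions recorded in \cite{KS} for $(E_6,5)$, $(E_7,5)$ and $(E_8,7)$ give $\delta=2$, $2$ and $4$.
\end{rem}

\end{document}
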